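\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newdefinition{defi}{Definition}
\newdefinition{asum}{Assumption}
\newdefinition{rem}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}
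\title{An adiabatic theorem for elastic and acoustic waveguides through cut-offs, zero group velocity points and mode crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We justify the adiabatic mode approximation for time harmonic waves in slowly varying waveguides. The guide can be acoustic or elastic, of dimension two or three, with a Lipschitz section and an anisotropic or layered material. Section and material depend analytically on one parameter, which follows an arbitrary smooth profile with slope of order $\eta$. Modes may reach cut-offs and zero group velocity points, cross one another, and be trapped. For almost every frequency, we show that the outgoing source problem is well posed for small $\eta$ unless a Bohr--Sommerfeld condition is nearly met. We find the exact order of the norm of the solution operator, and we approximate this operator by an explicit integral along the local dispersion curves. No Bohr--Sommerfeld condition arises for monotone tapered plates and rods. Near a cut-off or a zero group velocity point, the Green function has size $\eta^{-1/3}$, and we compute it in terms of Airy functions.
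\end{abstract}
\end{frontmatter}

\section{Introduction}

This article concerns time harmonic waves in an acoustic or elastic waveguide whose section changes slowly along the axis. Given a family $(\cS_h)$ of bounded domains of $\R$ or $\R^2$, a smooth profile $h$ and a small parameter $\eta>0$, the waveguide is
\begin{equation}
\wt\Omega:=\{(x,y')\ |\ x\in\R,\ y'\in\cS_{h(\eta x)}\}.
\end{equation}
At frequency $\omega>0$, an interior source $\wt f$ and a boundary source $\wt b$ generate a field $\wt u$ such that
\begin{equation}\label{phys}
\left\{\begin{array}{cl}
\operatorname{div}(\mathsf C\nabla\wt u)+\omega^2\varrho\,\wt u=-\wt f&\text{ in }\wt\Omega,\\
(\mathsf C\nabla\wt u)\nu=\wt b&\text{ on }\partial\wt\Omega.
\end{array}\right.
\end{equation}
In acoustics, $\wt u$ is scalar and $\mathsf C$ is a positive matrix. In elasticity, $\wt u$ is the displacement and $\mathsf C$ is the stiffness tensor. This covers tapered plates and rods, pipes with a varying wall thickness, and ducts whose section changes shape.

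Such fields are usually computed with the adiabatic approximation, in which each mode adapts to the local section and exchanges no energy with the others. Three phenomena put this in doubt. A mode turns back at a locally resonant point, where its group velocity vanishes: this is a cut-off if its wavenumber is zero, and a zero group velocity (ZGV) point otherwise. Two modes can have the same wavenumber. Finally, a mode can be trapped between two turning points. We prove that the approximation holds in the presence of all three, and we quantify the effect of trapping.

\subsection{Scientific context}

Bonnetier, Niclas, Seppecher and Vial \cite{bnsv} study locally resonant frequencies in a two dimensional acoustic guide of increasing width. They separate variables, apply Olver's theory \cite{olver} to each mode, and estimate the error on a window of fixed length. For a dilated guide they derive a matching system, observe that it is singular at certain frequencies, and suggest that trapped modes are the cause. They leave open the extensions to elasticity and to three dimensions. Their approximation is the basis of the imaging methods of \cite{ns1,ns2}, and Airy approximations of the same kind are used for plates in \cite{ns3}.

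Their method does not carry over to elasticity, because Lamb modes are not orthogonal and coalesce at ZGV points. Even for a straight plate, the well-posedness result of \cite{bns} excludes these frequencies. Varying plates have been studied numerically \cite{pm}, by formal asymptotics \cite{pkr,pc,fp} and experimentally \cite{clv}. We are not aware of a proof of well-posedness, or of an error estimate, for a slowly varying elastic guide that contains a ZGV point.

Our main result, Theorem \ref{th1}, gives both, for arbitrary profiles and on the whole varying part of the guide, whose length is of order $1/\eta$. It assumes no gap between the modes, and it applies at almost every frequency. It includes a matching lower bound for the solution operator, which shows that the singular frequencies found in \cite{bnsv} are frequencies of large amplification. Theorem \ref{th2} gives the Green function near cut-offs and ZGV points. Unlike \cite{bnsv}, we need a smooth profile.

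We do not expand the field in Lamb modes. We use the self-adjoint eigenvalue problem at fixed real wavenumber, together with standard semiclassical tools, and several ideas are borrowed. Operator valued symbols are used for adiabatic problems in \cite{bdt,teufel}. The transport law for polarizations is that of Littlejohn and Flynn \cite{lf}; see \cite{bfw} for Bohr--Sommerfeld rules for $2\times2$ systems. Superpositions of coherent states along a curve appear in \cite{pu}. The control of crossings by an oscillatory integral goes back to the time dependent adiabatic theorem \cite{bf,ae}. The closest stationary results concern matrix Schr\"odinger operators: resolvent estimates are proved in \cite{dfj}, and our exponent $1/(q+1)$ for a contact of order $q$ is the one found in \cite{afh} for $2\times2$ systems.

\subsection{Outline of the paper}

Section \ref{sec2} defines the local modes, the rays and the radiation condition. Section \ref{sec3} states and proves Theorem \ref{th1}. Section \ref{sec4} describes the field near locally resonant points, and then treats tapers, dilations and compressions. Two technical proofs are placed in the appendix.

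\subsection{Notations}

The slow variable is $X=\eta x$, its dual variable is $\xi$, and $z=(X,\xi)$. We write $D=-i\partial_X$, and $\Op(b)$ for the Weyl quantization of $b$, with $\Op(\xi)=\eta D$. We use the usual calculus \cite{zworski}, which holds for operator valued symbols \cite[Appendix A]{teufel}:
\begin{equation}\label{moyal}
\Op(b)\Op(b')=\Op\Big(bb'+\frac{\eta}{2i}\{b,b'\}\Big)+\cO(\eta^2),
\end{equation}
where $\{b,b'\}=\partial_\xi b\,\partial_Xb'-\partial_Xb\,\partial_\xi b'$. For a matrix $M$, we set $\im M=(M-M^*)/2i$. Cutoff functions are smooth and real. The constants $c,C>0$ may depend on $\omega$ and on the data of Assumption \ref{as1} below, but not on $\eta$ or on the sources.

\section{Local modes and rays in a varying waveguide}\label{sec2}

\begin{asum}\label{as1}
For $h$ in an open interval, $\cS_h$ is a Lipschitz domain, and it is the image of a fixed bounded Lipschitz domain $\cS$ by a bi-Lipschitz map $\Theta_h$. The coefficients at the point $(x,\Theta_h(y))$, where $h=h(\eta x)$, are $\mathsf C_h(y)$ and $\varrho_h(y)$. They are real, with the usual symmetry and uniform positivity. The maps $h\mapsto\Theta_h\in W^{1,\infty}(\cS)$ and $h\mapsto\mathsf C_h,\varrho_h\in L^\infty(\cS)$ are analytic. The profile is a $\mathcal C^\infty$ function with values in this interval, and $\supp h'\subset(-L,L)$.
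\end{asum}

Set $u(X,y)=\wt u(x,\Theta_{h(X)}(y))$. Let $H=L^2(\cS)$ and $V=H^1(\cS)$, scalar or vector valued, so that $V\subset H\subset V^*$. Fields and sources are measured by
\[
\|u\|_{\cH}^2=\int\big(\|u\|_V^2+\|\eta\partial_Xu\|_H^2\big)\dd X,\qquad\|F\|^2=\int\|F\|_{V^*}^2\,\dd X.
\]
We write $\cH(a)$ when the first integral is restricted to $|X|<a$. Both integrals are $\eta$ times the corresponding integrals in $x$, so operator norms are those of the physical problem.

The gradient of $\wt u$ is linear in $(\eta\partial_Xu,\nabla_yu)$, with coefficients that depend on $h(X)$ and are affine in $\eta h'(X)$. Hence the weak form of \eqref{phys} is
\begin{equation}\label{pb}
Pu=F,\qquad P=\Op\big(P_0+\eta h'(X)P_1+\eta^2P_2\big),
\end{equation}
where $F\in L^2(\R;V^*)$ gathers the two sources. The symbols are Hermitian operators from $V$ to $V^*$, polynomial in $\xi$ and smooth in $X$. The first two depend on $X$ only through $h(X)$, and
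\[
P_0=\cL(h,\xi)-\omega^2\rho(h).
\]
Here $\cL(h,\xi)$ is the stiffness operator of the straight guide of section $\cS_h$ at wavenumber $\xi$, and $\rho(h)$ is the multiplication by $\varrho_h|\det D\Theta_h|$.

On a cell of unit length in $x$, the coefficients are within $\cO(\eta)$ of those of a straight guide. Korn's inequality on these cells gives, for small $\eta$,
\begin{equation}\label{korn}
\langle Pu,u\rangle\geq c\|u\|_\cH^2-C\|u\|_{L^2(\R;H)}^2.
\end{equation}
For the same reason, the problem $\cL(h,\xi)\phi=\lambda\rho(h)\phi$ has a discrete spectrum, which tends to infinity with $|\xi|$. We call its eigenvectors local modes, and we set
\[
\Sigma:=\{(X,\xi)\ |\ \omega^2\text{ is an eigenvalue at }(h(X),\xi)\}.
\]
This set is closed and bounded in $\xi$. It has a point over every $X$, since $0$ is an eigenvalue at $\xi=0$.

\begin{defi}\label{defreg}
The frequency $\omega$ is \emph{regular} if the following holds at each $(X_0,\xi_0)\in\Sigma$, with $h_0=h(X_0)$.
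\begin{itemize}
\item[(R1)] Near $(h_0,\xi_0)$, the eigenvalues close to $\omega^2$ are given by pairwise different analytic functions $\lambda_1,\dots,\lambda_J$, called branches, which equal $\omega^2$ at $(h_0,\xi_0)$. They have analytic frames of eigenvectors $\phi_j:\C^{r_j}\to V$, with $\phi_j^*\rho\phi_k=\delta_{jk}$, which together span the corresponding spectral subspace.
\item[(R2)] Each $p_j(X,\xi):=\lambda_j(h(X),\xi)-\omega^2$ has a nonzero gradient at $(X_0,\xi_0)$.
\item[(R3)] For $j\neq k$, the point $(h_0,\xi_0)$ is isolated in $\{\lambda_j=\lambda_k=\omega^2\}$.
\end{itemize}
\end{defi}

Cut-offs, ZGV points, multiple modes and crossings are all allowed by this definition. The next result is proved in the appendix. For tapered plates and rods, Corollary \ref{cor1} identifies the regular frequencies exactly.

\begin{prop}\label{propreg}
Under Assumption \ref{as1}, almost every $\omega>0$ is regular.
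\end{prop}

From now on, $\omega$ is regular. Consider the pairs formed by a point of $\Sigma$ and a branch germ through it. They form a one dimensional manifold, whose part over $|X|\leq L$ is compact.

\begin{defi}
A \emph{ray} $\gamma$ is a connected component of this manifold. Writing $p$ and $\phi$ for its branch, we parametrize it by $z_t=(X_t,\xi_t)$, with
\[
\dot X=\partial_\xi p,\qquad\dot\xi=-\partial_Xp,\qquad S_t=\int_0^t\xi\dot X.
\]
A point of a ray where $\dot X=0$ is a \emph{turning point}.
\end{defi}

The speed $\dot X$ is $2\omega$ times the group velocity. For $|X|\geq L$, the rays are horizontal lines traveled at constant nonzero speed. Hence there are finitely many rays, and each one is either closed or open. An open ray has one incoming end and one outgoing end.

To transport the local mode along a ray, define the Hermitian matrix
\begin{equation}\label{mu}
\mu=h'\phi^*P_1\phi+\im(\phi^*\rho\dot\phi)+\im(\partial_X\phi^*P_0\,\partial_\xi\phi).
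\end{equation}
A change of frame $\phi\to\phi g$, with $g$ unitary, turns $\mu$ into $g^*\mu g-ig^*\dot g$. Therefore the equations
\begin{equation}\label{transport}
\Phi_\gamma(t)=\phi(z_t)U(t),\qquad\dot U=-i\mu U,\qquad U\text{ unitary},
\end{equation}
define a frame along the whole ray, uniquely up to a constant unitary matrix.

\begin{rem}\label{remmu}
For an isotropic material and a simple branch, $\mu=0$ if $\phi$ is real in acoustics, or has imaginary axial and real transverse components in elasticity. Indeed, complex conjugation combined with the reflection $x\to-x$ preserves $P_0$ and such a $\phi$, and changes the sign of $P_1$.
\end{rem}

\begin{defi}
A field is \emph{outgoing} if, at each end $x\to\pm\infty$, it is the sum of an exponentially decaying remainder and of modes $e^{i\xi x}\varphi$, where $\varphi$ lies in the range of a frame $\phi_j$ with $p_j=0$ and $\pm\partial_\xi p_j>0$.
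\end{defi}

By (R2), no propagative mode of the straight ends has zero group velocity. We use two classical facts about this situation \cite[Chapter 5]{np}.
\begin{itemize}
\item[(F1)] Let $u$ be outgoing, and suppose that the guide is straight and free of sources for $x>x_0$. Then the amplitudes of the modes of $u$, and the $H^1$ norm on $x>x_0+1$ of $e^{c(x-x_0)}$ times the remainder, are at most $C\|\wt u\|_{H^1(x_0<x<x_0+1)}$. The same holds at the other end.
\item[(F2)] If the only outgoing solution of $Pu=0$ is zero, then \eqref{pb} has an outgoing solution for every compactly supported $F$.
\end{itemize}
One obtains (F1) by cutting off $u$, taking the Fourier transform in $x$, and moving the contour across the simple real poles of $P_0^{-1}$. Then (F2) follows by limiting absorption. No regularity beyond \eqref{korn} is needed.

\section{The source problem in a slowly varying waveguide}\label{sec3}

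\subsection{Sketch of proof}

Away from $\Sigma$, the operator $P$ is elliptic. Near an arc of a ray, we rotate the $(X,\xi)$ plane so that the arc becomes a graph. The problem then reduces to a first order differential equation for an amplitude, and a turning point is no different from any other point. In particular, the amplitudes are bounded in $H^1$ along the rays.

The coupling between two rays has the same size as the transport along one ray, so it is not small in norm. However, it enters as an oscillatory integral of two $H^1$ functions, and its phase is stationary only where the rays meet. This makes it negligible. What remains is one equation per ray, which we integrate explicitly.

\subsection{Main result}

For an open ray, let $I_\gamma$ be the interval of times at which $|X_t|\leq L+5$. For a closed ray of period $T$, let $I_\gamma=[0,T]$. For a vector valued function $\alpha$ on $I_\gamma$, define
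\begin{equation}\label{defK}
\cK_\gamma\alpha(X)=\frac1{\sqrt{2\pi\eta}}\int_{I_\gamma}(\dot X_t+i\dot\xi_t)^{1/2}\,e^{\frac i\eta\left(S_t+\xi_t(X-X_t)\right)-\frac{(X-X_t)^2}{2\eta}}\,\alpha(t)\,\dd t,
\end{equation}
with a continuous choice of the square root, and set $\Psi_\gamma\alpha=\cK_\gamma(\Phi_\gamma\alpha)$. Away from turning points, $\Psi_\gamma\alpha$ is close to the usual WKB mode of amplitude $\alpha$ (Lemma \ref{lemK}). On a straight end, a constant amplitude $v$ gives a guided mode whose energy flux is proportional to $|v|^2$.

On a closed ray, $\Phi_\gamma(t+T)=\Phi_\gamma(t)U_\gamma$ for a unitary matrix $U_\gamma$. After one period, the kernel of $\Psi_\gamma$ is thus multiplied on the right by
\[
M_\gamma=(-1)^{w}\exp\Big(\frac i\eta\oint_\gamma\xi\,\dd X\Big)U_\gamma,
\]
where $w$ is the turning number of the ray. The distance to the Bohr--Sommerfeld condition is
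\[
\delta:=\min\Big(1,\ \min_{\gamma\text{ closed}}\operatorname{dist}(1,\operatorname{spec}M_\gamma)\Big),
\]
and $\delta=1$ if there is no closed ray. For $\delta>0$, let $\cV_\gamma$ be the integral operator on $I_\gamma$ with kernel
\[
\cV_\gamma(t,t')=\left\{\begin{array}{ll}\mathbf 1_{t'<t}&\text{ if $\gamma$ is open},\\\mathbf 1_{t'<t}+M_\gamma(1-M_\gamma)^{-1}&\text{ if $\gamma$ is closed}.\end{array}\right.
\]
The adiabatic approximation is
\begin{equation}\label{uapp}
u^{\rm app}:=\frac i\eta\sum_\gamma\Psi_\gamma\cV_\gamma\Psi_\gamma^*F.
\end{equation}

\begin{theorem}\label{th1}
Suppose that Assumption \ref{as1} holds and that $\omega$ is regular. There are constants $C,\eta_0>0$ and a function $\eps(\eta)\geq\eta^{1/2}$, tending to $0$ with $\eta$, such that the following holds for $\eta<\eta_0$.
\begin{itemize}
\item[(i)] If $\delta\geq C\eps$, then for every $F$ supported in $|X|\leq L$, problem \eqref{pb} has a unique outgoing solution $u=RF$, and
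\[
\|u\|_{\cH(L+1)}\leq\frac C{\eta\delta}\|F\|,\qquad\|u-u^{\rm app}\|_{\cH(L+1)}\leq\frac{C\eps}{\eta\delta^2}\|F\|.
\]
\item[(ii)] Whatever the value of $\delta$, if the solution operator $R$ exists, then its norm between the same spaces is at least $1/(C\eta(\delta+\eps))$.
\item[(iii)] Let $\delta\geq C\eps$, and send the mode of amplitude $v$, with $|v|=1$, through the incoming end of an open ray $\gamma$. The total field is $\Psi_\gamma v+\cO(\eps/\delta)$ in $\cH(L+1)$. The outgoing amplitude is $v+\cO(\eps)$ at the end of $\gamma$, and $\cO(\eps)$ at the end of every other open ray.
\end{itemize}
If any two arcs of rays through a common point have a contact of order at most $q$, one can take $\eps=\eta^{1/(q+1)}$. In particular, $\eps=\eta^{1/2}$ if the rays meet transversally or not at all.
\end{theorem}

\begin{rem}
When $\delta\geq C\eps$, the norm of $R$ is therefore of exact order $1/(\eta\delta)$, and \eqref{uapp} approximates $R$ with relative error $\cO(\eps/\delta)$.
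\end{rem}

\begin{rem}
The action $\oint\xi\,\dd X$ of a closed ray has derivative $T\neq0$ with respect to $\omega^2$, so it vanishes for at most countably many regular frequencies. At the others, $\delta\geq\eps^{1/2}$ for $1/\eta$ in a set of density one. Thus, for every guide satisfying Assumption \ref{as1} and almost every frequency, the adiabatic approximation is valid for most small $\eta$.
\end{rem}

\subsection{Ray amplitudes and their approximation}

Let $H^1_\gamma$ be $H^1_0(I_\gamma)$ if $\gamma$ is open. If $\gamma$ is closed, let it be the space of $H^1_{\rm loc}$ functions such that $\alpha(t+T)=M_\gamma^{-1}\alpha(t)$. For these functions, the integrand defining $\Psi_\gamma\alpha$ is periodic. We denote the dual space by $H^{-1}_\gamma$. The main step of the proof is the following reduction.

\begin{prop}\label{propred}
Let $u\in\cH$ be supported in $|X|\leq L+4$, with $Pu=\eta f$ and $f\in L^2(\R;V^*)$. Set $N=\|u\|_\cH+\|f\|$. There are amplitudes $\alpha_\gamma\in H^1_\gamma$ such that
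\begin{equation}\label{red1}
\|\alpha_\gamma\|_{H^1}\leq CN,\qquad\Big\|u-\sum_\gamma\Psi_\gamma\alpha_\gamma\Big\|_\cH\leq C\eta^{1/2}N,
\end{equation}
\begin{equation}\label{red2}
\|-i\dot\alpha_\gamma-\Psi_\gamma^*f\|_{H^{-1}_\gamma}\leq C\eps N,
\end{equation}
where $\eps$ has the properties stated in Theorem \ref{th1}.
\end{prop}

We need two lemmas. A \emph{chart} for an arc of a ray is a system of coordinates $(s,\sigma)$, obtained from $(X,\xi)$ by a rotation, in which $\dot s\neq0$ on the arc. The arc is then a graph $\sigma=\kappa(s)$. Let $\cM$ be the fractional Fourier transform associated with the rotation. It is unitary, and $\cM\Op(b)\cM^{-1}$ is the quantization of $b$ in the coordinates $(s,\sigma)$. Given a primitive $\theta$ of $\kappa$, we define an isometry on the square integrable functions on the arc by
\begin{equation}\label{defW}
W\alpha=\cM^{-1}\Big[e^{i\theta(s)/\eta}\,|\dot s|^{-1/2}\alpha(t(s))\Big].
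\end{equation}

\begin{lem}[Wave packets]\label{lemK}
For amplitudes with values in a Hilbert space, the following estimates hold in $L^2(\R)$.
\begin{itemize}
\item[(a)] $\|\cK_\gamma\alpha\|+\|\eta\partial_X\cK_\gamma\alpha\|\leq C\|\alpha\|_{L^2}$.
\item[(b)] For an operator valued symbol $b\in\mathcal C_c^\infty(\R^2)$,
\[
\|\Op(b)\cK_\gamma\alpha-\cK_\gamma(b(z_t)\alpha)\|\leq C\eta^{1/2}\|\alpha\|_{L^2}.
\]
\item[(c)] The constant of integration in $\theta$ can be chosen, depending on $\eta$, so that
\[
\|\cK_\gamma\alpha-W\alpha\|\leq C\eta^{1/2}\|\alpha\|_{H^1}
\]
for all $\alpha$ supported in a given compact part of the arc. In the chart $s=\xi$ around a turning point, this choice gives
\begin{equation}\label{Wxi}
W\alpha(X)=\frac1{\sqrt{2\pi\eta}}\int(i\dot\xi_t)^{1/2}e^{\frac i\eta(S_t+\xi_t(X-X_t))}\alpha(t)\,\dd t,
\end{equation}
where the square root agrees with that of \eqref{defK} at the turning point.
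\end{itemize}
\end{lem}

The proof is in the appendix. We always normalize $\theta$ as in (c).

Now fix $z_0\in\Sigma$. Take a small disc $O$ centered at $z_0$, in which $\Sigma$ consists of the $J$ arcs $\{p_j=0\}$, and a cutoff $\chi\in\mathcal C_c^\infty(O)$ equal to $1$ near $z_0$. Choose a chart for each arc, and let $W_j$ be the corresponding isometry, the arc being prolonged over the $s$-projection of $O$. In $O$ we can write
\[
p_j=e_jn_j,\qquad n_j=\pm(\sigma-\kappa_j(s)),\qquad e_j>0,
\]
and $e_j=\pm\dot s=|\dot s|$ on the arc. We extend the frame \eqref{transport} to $O$ as $\Phi_j=\phi_jU_j$, by viewing $U_j$ as a function of $s$. Define the symbols
\[
E_j=\chi e_j^{-1/2}\Phi_j^*,\qquad Q_j=\chi e_j^{1/2}\Phi_j^*\rho,
\]
and, for $u$ and $f$ as in Proposition \ref{propred}, the functions of $t$
\[
a_j=e_j^{-1/2}W_j^*\Op(Q_j)u,\qquad f_j=e_j^{1/2}W_j^*\Op(E_j)f.
\]
Below, $\gamma$ is the ray that contains the arc $j$.

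\begin{lem}[Local amplitudes]\label{lemloc}
\begin{itemize}
\item[(a)] There is a symbol $B_j\in\mathcal C_c^\infty(O)$, independent of $\eta$, such that in $L^2$
\begin{equation}\label{ode}
-i\dot a_j=f_j-e_j^{1/2}W_j^*\Op(B_j)u+\cO(\eta\|u\|_\cH).
\end{equation}
In particular $\|a_j\|_{H^1}\leq CN$. At an interior point of $\{\chi=1\}$ where $p_j=p_k=0$, we have $B_j\Phi_k=0$ if $k=j$ or if $h'(X)=0$.
\item[(b)] If $\chi_1$ is a cutoff supported in $\{\chi=1\}$, then in $L^2(\R;V)$
\[
\Op(\chi_1)u=\sum_j\Op(\chi_1E_j^*)W_j(e_j^{1/2}a_j)+\cO(\eta N).
\]
\item[(c)] If $\beta\in H^1$ is supported in the part of the arc $j$ where $\chi=1$, then
\[
\int\langle f_j,\beta\rangle\,\dd t=\langle f,\Psi_\gamma\beta\rangle+\cO(\eta^{1/2}\|f\|\,\|\beta\|_{H^1}).
\]
\item[(d)] For any family of amplitudes $\alpha_{\gamma'}\in H^1_{\gamma'}$,
\[
\Op(Q_j)\sum_{\gamma'}\Psi_{\gamma'}\alpha_{\gamma'}=W_j(\chi e_j^{1/2}\alpha_\gamma)+\cO\Big(\eta^{1/2}\sum_{\gamma'}\|\alpha_{\gamma'}\|_{H^1}\Big).
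\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\phi_j^*P_0=p_j\phi_j^*\rho$, we have $E_jP_0=n_jQ_j$. By \eqref{moyal},
\[
\Op(E_j)P=\Op(n_j)\Op(Q_j)+\eta\Op(B_j)+\cO(\eta^2),
\]
\[
B_j=h'E_jP_1+\frac1{2i}\big(\{E_j,P_0\}-\{n_j,Q_j\}\big).
\]
By \eqref{defW}, $a_j=e^{-i\theta_j/\eta}\cM\Op(Q_j)u$, and so
\[
e_j^{1/2}W_j^*\Op(n_j)\Op(Q_j)u=-i\eta\dot a_j.
\]
This proves \eqref{ode}.

Now consider an interior point of $\{\chi=1\}$ where $p_j=p_k=0$. Differentiating $P_0\phi_k=p_k\rho\phi_k$ there gives
\begin{equation}\label{dP}
\dd P_0\,\phi_k=\dd p_k\,\rho\phi_k-P_0\,\dd\phi_k,\qquad\phi_j^*\,\dd P_0\,\phi_k=\delta_{jk}\,\dd p_j.
\end{equation}
Write $E_j=G\phi_j^*$ and $Q_j=e_jG\phi_j^*\rho$, with $G=e_j^{-1/2}U_j^*$. On the arc $j$, $\{p_j,\cdot\}=e_j\{n_j,\cdot\}$ is the derivative in $t$. Expanding the brackets with \eqref{dP}, we find
\[
B_j\phi_k=G\mu_{jk}+i\delta_{jk}\Big(\dot G+\frac{\dot e_j}{2e_j}G\Big),
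\]
\[
\mu_{jk}:=h'\phi_j^*P_1\phi_k+\frac1{2i}\big(\{\phi_j^*,P_0\}-\{p_j,\phi_j^*\rho\}\big)\phi_k.
\]
The functions in these brackets depend on $X$ only through $h(X)$, so $\mu_{jk}=0$ where $h'=0$. This settles the case $k\neq j$. For $k=j$, we drop the index. By \eqref{dP} and $\phi^*\rho\phi=1$,
\[
\{\phi^*,P_0\}\phi=-\dot\phi^*\rho\phi+2i\im(\partial_X\phi^*P_0\,\partial_\xi\phi),\qquad\{p,\phi^*\rho\}\phi=-\phi^*\rho\dot\phi.
\]
Hence $\mu_{jj}$ is the matrix $\mu$ of \eqref{mu}. By \eqref{transport}, $\dot G+\dot eG/(2e)=iG\mu$, and therefore $B_j\phi_j=0$.

(b) Let $\Pi=\sum_j\phi_j\phi_j^*\rho$. The operator $P_0+\rho\Pi$ is invertible in $O$, and $Y=(1-\Pi)(P_0+\rho\Pi)^{-1}$ satisfies $YP_0=1-\Pi$. Thus
\[
\chi_1=\sum_j\chi_1E_j^*Q_j+\chi_1YP_0.
\]
We quantize this identity and use $Pu=\eta f$. It remains to note that $\Op(Q_j)u=W_j(e_j^{1/2}a_j)+\cO(\eta^\infty N)$, because $\cM\Op(Q_j)u$ is negligible away from the $s$-projection of $\supp\chi$. For the same reason, $a_j$ can be cut off near the ends of the arc.

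(c) The left side equals $\langle f,\Op(E_j^*)W_j(e_j^{1/2}\beta)\rangle$. Apply Lemma \ref{lemK}(c) and then Lemma \ref{lemK}(b).

(d) Apply Lemma \ref{lemK}(b). Only the arc $j$ contributes, since $\Phi_j^*\rho\Phi_k=0$ in $O$ for $k\neq j$. Then apply Lemma \ref{lemK}(c).
\end{proof}

By (d) and a covering argument, the amplitudes are controlled by the field. If $A$ is a compact subset of a bounded open set $A'\subset\R$, then
\begin{equation}\label{lower}
\sum_\gamma\|\alpha_\gamma\|_{L^2(\{X_t\in A\})}\leq C\Big\|\sum_\gamma\Psi_\gamma\alpha_\gamma\Big\|_{L^2(A';H)}+C\eta^{1/2}\sum_\gamma\|\alpha_\gamma\|_{H^1}.
\end{equation}

\subsection{Proof of Proposition \ref{propred}}

\emph{Step 1: the elliptic region.} Let $\chi_{\rm f}\in\mathcal C_c^\infty(\R)$ equal $1$ on $[-K_0,K_0]$, and let $u_\infty=(1-\chi_{\rm f}(\eta D))u$. We have $\|u_\infty\|_{L^2(\R;H)}\leq K_0^{-1}\|u_\infty\|_\cH$, and the commutator $[P,\chi_{\rm f}(\eta D)]$ is $\cO(\eta)$ from $\cH$ to its dual. For $K_0$ large, \eqref{korn} then gives
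\[
c\|u_\infty\|_\cH^2\leq\langle Pu_\infty,u_\infty\rangle\leq C\eta N\|u_\infty\|_\cH,
\]
so that $\|u_\infty\|_\cH\leq C\eta N$. Next, if $b\in\mathcal C_c^\infty(\R^2)$ vanishes near $\Sigma$, then
\[
\Op(b)u=\Op(bP_0^{-1})Pu+\cO(\eta N)=\cO(\eta N).
\]
Choose finitely many cutoffs $\chi_1$ as in Lemma \ref{lemloc}(b), supported in $|X|<L+5$, whose sum is $1$ near $\Sigma\cap\{|X|\leq L+4\}$. Then $u=\sum\Op(\chi_1)u+\cO(\eta N)$ in $L^2(\R;V)$.

\emph{Step 2: the amplitudes.} By Lemma \ref{lemloc}(b) and Lemma \ref{lemK},
\[
\Op(\chi_1)u=\sum_j\Psi_{\gamma}(\chi_1a_j)+\cO(\eta^{1/2}N),
\]
where $\gamma$ is the ray of the arc $j$. Let $\alpha_\gamma$ be the sum of the functions $\chi_1a_j$ over the cutoffs and over the arcs of $\gamma$, extended by $\alpha(t+T)=M_\gamma^{-1}\alpha(t)$ if $\gamma$ is closed. This gives \eqref{red1} with the norm of $L^2(\R;V)$. The $\cH$ norm follows from Step 1, since for $K_0$ large the wave packets in \eqref{defK} are exponentially small at frequencies $|\xi|\geq K_0$.

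Lemma \ref{lemloc}(d) now shows that, for any disc $O$ and any choice of charts,
\begin{equation}\label{match}
\|a_j-\chi\alpha_\gamma\|_{L^2}\leq C\eta^{1/2}N.
\end{equation}

\emph{Step 3: the transport equation.} Cover $\Sigma\cap\{|X|\leq L+5\}$ by finitely many discs $O$. In each disc we now use the same chart for all the arcs. This is possible, because only finitely many directions have to be avoided. By a partition of unity, it is enough to test \eqref{red2} against functions $\beta\in H^1$ supported over a fixed compact $s$-interval $I$, over which the arc $j$ stays in the interior of $\{\chi=1\}$.

We pair \eqref{ode} with $\beta$. On the left, we integrate by parts and use \eqref{match}. For $f_j$, we use Lemma \ref{lemloc}(c). In the remaining term, we insert \eqref{red1} and use Lemma \ref{lemK}, which gives
\[
\Op(B_j)u=\sum_kW_k(B_j\Phi_k\alpha_k)+\cO(\eta^{1/2}N),
\]
where $\alpha_k$ is the amplitude on the arc $k$. The term $k=j$ vanishes on $\supp\beta$ by Lemma \ref{lemloc}(a). We obtain
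\begin{multline}\label{cross}
\langle-i\dot\alpha_\gamma-\Psi_\gamma^*f,\beta\rangle=\sum_{k\neq j}\int_Ie^{i(\theta_k-\theta_j)/\eta}\langle b_{jk}\alpha_k,\beta\rangle\,\dd s\\
+\cO(\eta^{1/2}N\|\beta\|_{H^1}).
\end{multline}
Here $b_{jk}(s)$ is a smooth scalar multiple of $B_j\Phi_k$, evaluated on the arc $k$, and does not depend on $\eta$. Define
\[
\eps(\eta)=\eta^{1/2}+\max\ \sup_{I'\subset I}\Big|\int_{I'}e^{i(\theta_k-\theta_j)/\eta}\,b_{jk}\,\dd s\Big|,
\]
where $I'$ ranges over subintervals and the maximum is over the finitely many choices of $O$, $j$ and $k\neq j$. One integration by parts bounds each integral in \eqref{cross} by $C\eps\|\alpha_k\|_{H^1}\|\beta\|_{H^1}$. This proves \eqref{red2}.

\emph{Step 4: the size of $\eps$.} The phase $\theta_k-\theta_j$ is stationary exactly at the common points of the two arcs. If $O$ is small, (R3) shows that these points satisfy $h(X)=h_0$ and $\xi=\xi_0$. Those where $h'(X)\neq0$ are isolated, hence countable. At the others, $b_{jk}=0$ by Lemma \ref{lemloc}(a).

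Thus $b_{jk}$ vanishes almost everywhere on the stationary set. It is therefore an $L^1$ limit of smooth functions supported off this set. For such functions the integrals are $\cO(\eta)$, uniformly in $I'$. Hence $\eps(\eta)\to0$.

If $\kappa_k-\kappa_j$ vanishes to order at most $q$ at each of its zeros, van der Corput's lemma \cite[Chapter VIII]{stein} gives $\eps\leq C\eta^{1/(q+1)}$. \qed

\subsection{Proof of Theorem \ref{th1}}

Let $u$ be an outgoing solution of $Pu=\eta f$, where $f=F/\eta$ is supported in $|X|\leq L$. Set $N=\|u\|_{\cH(L+1)}+\|f\|$.

We apply (F1) on a unit cell in $L<X<L+1/2$ where the $H^1$ norm of $\wt u$ is at most its average, and likewise on the left. This shows that, for $|X|\geq L+1$, the field is a sum of outgoing modes with amplitudes $\cO(\|u\|_{\cH(L+1)})$, up to an exponentially small remainder.

Let $\chi_0(X)$ equal $1$ for $|X|\leq L+3$ and vanish for $|X|\geq L+4$. Then $P(\chi_0u)=\eta(f+f_0)$, where $f_0=\eta^{-1}[P,\chi_0]u$ is supported in $|X|\geq L+3$, and
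\begin{equation}\label{ext}
\|\chi_0u\|_\cH+\|f_0\|\leq C\|u\|_{\cH(L+1)}.
\end{equation}
Let $\alpha_\gamma$ be the amplitudes that Proposition \ref{propred} associates with $\chi_0u$. Let $I'_\gamma$ be the interval of times at which $|X_t|\leq L+2$, which is the whole of $I_\gamma$ for a closed ray. On $I'_\gamma$, the function $\Psi_\gamma^*f_0$ is exponentially small.

\emph{The radiation condition.} In $L+1<|X|<L+3$, the field equals $\sum\Psi_\gamma\alpha_\gamma^{\rm out}$ up to an exponentially small term. Here $\alpha_\gamma^{\rm out}$ is a smooth amplitude which, over this region and near it, is constant on the outgoing end of $\gamma$ and zero on the incoming end. Applying \eqref{lower} to $\alpha_\gamma-\alpha_\gamma^{\rm out}$ gives
\begin{equation}\label{rad}
\|\alpha_\gamma-\alpha_\gamma^{\rm out}\|_{L^2(\{L+3/2\leq|X_t|\leq L+2\})}\leq C\eta^{1/2}N.
\end{equation}

\emph{Proof of (i).} Let $\gamma$ be open. By \eqref{red2}, $\alpha_\gamma-i\cV_\gamma\Psi_\gamma^*f$ is a constant plus $\cO(\eps N)$ in $L^2(I'_\gamma)$. By \eqref{rad} on the incoming end, this constant is $\cO(\eps N)$.

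Let $\gamma$ be closed. The operator $-i\partial_t$ with domain $H^1_\gamma$ is self-adjoint, and its spectrum is at distance at least $c\delta$ from zero. Its inverse is $i\cV_\gamma$, which thus maps $H^{-1}_\gamma$ to $L^2$ with norm at most $C/\delta$.

In both cases,
\begin{equation}\label{amp}
\|\alpha_\gamma-i\cV_\gamma\Psi_\gamma^*f\|_{L^2(I'_\gamma)}\leq C\eps N/\delta.
\end{equation}
The times outside $I'_\gamma$ give an exponentially small contribution to $\Psi_\gamma$ on $|X|<L+1$. So \eqref{red1} and Lemma \ref{lemK}(a) yield
\[
\|u-u^{\rm app}\|_{\cH(L+1)}\leq C\eps N/\delta,\qquad\|u^{\rm app}\|_{\cH(L+1)}\leq C\|f\|/\delta.
\]
Therefore $N\leq C\|f\|/\delta+C\eps N/\delta$. If $\delta\geq2C\eps$, the last term can be absorbed, and both estimates of (i) follow. For $f=0$, they give $u=0$ on $|X|<L+1$, hence everywhere by (F1). Existence follows from (F2).

\emph{Proof of (ii).} Choose a ray $\gamma$ and $\beta\in H^1_\gamma$, supported over a fixed compact subset of $(-L,L)$, such that $\|\beta\|_{L^2}=1$ and $\|\dot\beta\|_{L^2}\leq C\delta$. If $\delta=1$, a fixed bump function will do. If $\delta<1$, take an eigenfunction of $-i\partial_t$ on a closed ray that realizes $\delta$.

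Let $f=\mathbf 1_{|X|\leq L}\,\rho\Psi_\gamma\beta$. Then $\|f\|\leq C$, and $\langle f,\Psi_\gamma\beta\rangle\geq c$ by \eqref{lower}. We test \eqref{red2} against $\beta$ and bound $\alpha_\gamma$ by \eqref{lower} and \eqref{red1}. This gives
\[
c\leq|\langle\alpha_\gamma,\dot\beta\rangle|+C\eps N\leq C(\delta+\eps)\|u\|_{\cH(L+1)}+C\eps.
\]
Since $F=\eta f$, this proves (ii).

\emph{Proof of (iii).} The total field exists by (i): cut off the incident mode in the straight part of $|X|<L$, and solve for the resulting commutator. We repeat the proof of (i) with $f=0$ and $N=\|u\|_{\cH(L+1)}+1$. The only change is that $\alpha_\gamma^{\rm out}=v$ on the incoming end of $\gamma$.

We get $\alpha_\gamma=v+\cO(\eps N)$. The amplitudes are $\cO(\eps N)$ on the other open rays, and $\cO(\eps N/\delta)$ on the closed ones. Hence $N\leq C$, which gives the estimate of the field. The outgoing amplitudes are then read from \eqref{rad}. \qed

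\section{Locally resonant points and examples}\label{sec4}

\subsection{The Green function near a cut-off or a ZGV point}

In experiments, the source and the receiver have the size of the section. We now describe this regime, using the physical variable $x$.

Fix $X_*\in(-L,L)$ and set $x_*=X_*/\eta$. Label by $m$ the turning points over $X_*$, with times $t_m$, wavenumbers $\xi_m$ and frames $\Phi_m$. We assume that $A_m:=\frac12\partial_\xi^2p\neq0$ at each of them. By (R2), $\partial_Xp\neq0$ there. Using real cube roots, set
\[
\ell_m=\Big(\frac{A_m}{\eta\,\partial_Xp}\Big)^{1/3},\qquad\zeta_m(x)=\frac{x-x_*}{\ell_m},
\]
\[
w_m(x)=\frac{(i\dot\xi_{t_m})^{1/2}}{|\dot\xi_{t_m}|^{1/2}}\Big|\frac{2\pi\ell_m}{A_m}\Big|^{1/2}e^{iS_{t_m}/\eta+i\xi_m(x-x_*)}\Ai(\zeta_m(x))\,\Phi_m.
\]
Let $\cV_{mm'}=\cV_\gamma(t_m,t_{m'})$ if both points lie on the same ray $\gamma$, and $\cV_{mm'}=0$ otherwise. Let $\zeta_m^>$ and $\zeta_m^<$ be the larger and the smaller of $\zeta_m(x)$ and $\zeta_m(x')$. Define
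\begin{multline}\label{green}
\mathcal G(x,x')=\sum_m\pi\Big|\frac{\ell_m}{A_m}\Big|e^{i\xi_m(x-x')}\Ai(\zeta_m^>)\big(\sgn(A_m)\Bi+i\Ai\big)(\zeta_m^<)\,\Phi_m\Phi_m^*\\
+i\sum_{m,m'}w_m(x)\,\cV_{mm'}\,w_{m'}(x')^*.
\end{multline}

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, suppose that the rays meet transversally or not at all. Fix $Z,\delta_0>0$, and let $\eta\to0$ with $\delta\geq\delta_0$. Let $F$ be supported in a unit interval of the layer $|x-x_*|\leq Z\eta^{-1/3}$, with $\int\|F\|_{V^*}^2\dd x\leq1$. Then, uniformly in $F$ and on all unit intervals of the layer,
\[
RF(x)=\int\mathcal G(x,x')F(x')\,\dd x'+o(\eta^{-1/3})\qquad\text{in }L^2(\dd x;V).
\]
If there is no turning point over $X_*$, then $RF=\cO(1)$ on these intervals.
\end{theorem}

\begin{proof}
Let $u=RF$, and let $\Gamma$ satisfy the same hypotheses as $F$. With $f=F/\eta$ and $g=\Gamma/\eta$, we must compute $\int\langle u,\Gamma\rangle\dd x=\langle u,g\rangle$. We have $\|f\|,\|g\|\leq\eta^{-1/2}$. Hence $N\leq C\eta^{-1/2}$ and $\eps N=\cO(1)$. On closed rays, we place the origin of time away from the line $X=X_*$.

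Take a disc $O$ at each of the finitely many points of $\Sigma$ over $X_*$. We use the chart $s=\xi$ for an arc that has a turning point there, and $s=X$ for the other arcs. Take cutoffs $\chi_1$ and $\chi_2$ equal to $1$ near the center of the disc, with $\chi_1$ supported in $\{\chi=1\}$. Choose $\chi_2$ so concentrated that $\chi_1=1$ on each arc over a neighborhood of the $s$-projection of $\supp\chi_2$.

Define $a_j$ and $f_j$ from $\chi_0u$, and set $g_j=e_j^{1/2}W_j^*\Op(\chi_2E_j)g$. By \eqref{ext}, the source $f_0$ only adds a term $\cO(\|u\|_{\cH(L+1)})$ to \eqref{ode}. Step 1 above and Lemma \ref{lemloc}(b) give
\begin{equation}\label{pair}
\langle u,g\rangle=\sum\int\langle a_j,g_j\rangle\,\dd t+\cO(1),
\end{equation}
where the sum runs over all these arcs.

\emph{The source terms.} In the chart $s=X$, the operators $\Op(E_j)$ and $\Op(\chi_2E_j)$ are bounded on $L^1$. So $f_j$ and $g_j$ are $\cO(1)$ in $L^1$.

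On the arc of a turning point $m$, we freeze these symbols at $X=X_*$. Since $|X-X_*|\leq Z\eta^{2/3}$ on the supports of $f$ and $g$, this costs $\cO(\eta^{2/3}\eta^{-1/2})$ in $L^2$. By \eqref{Wxi},
\begin{equation}\label{fm}
\chi_1f_m(t)=\frac1{\sqrt{2\pi\eta}}\int e^{-i\vartheta(t,x)}\psi(t)^*F(x)\,\dd x+\cO_{L^2}(\eta^{1/6}),
\end{equation}
where $\vartheta=(S_t+\xi_t(\eta x-X_t))/\eta$. The function $\psi$ is smooth and compactly supported, with $\psi(t_m)=(i\dot\xi_{t_m})^{1/2}\Phi_m$. A formula of the same form holds for $g_m$.

We have $\partial_t\vartheta=\dot\xi_t(\eta x-X_t)/\eta$. For $|t-t_m|\geq C\eta^{1/3}$, this gives $|\partial_t\vartheta|\geq c(t-t_m)^2/\eta$ and $|\partial_t^2\vartheta|\leq C|t-t_m|/\eta$. After one integration by parts, the primitive of the main term of \eqref{fm} takes the form
\begin{equation}\label{step}
\mathbf 1_{t>t_m}\,\tau+\cO\Big(\eta^{-1/6}\big(1+\eta^{-1/3}|t-t_m|\big)^{-2}\Big),
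\end{equation}
where $\tau=\cO(\eta^{-1/6})$ does not depend on $t$. The last term is $\cO(1)$ in $L^2$.

\emph{The amplitudes.} Up to an exponentially small term, $\Psi_\gamma^*f$ is supported on the chosen arcs. By Lemma \ref{lemloc}(c), it differs from $\sum\chi_1f_j$ by $\cO(1)$ in $H^{-1}$. So \eqref{amp} gives
\[
\alpha_\gamma=\alpha_\gamma^0+\cO_{L^2}(1),\qquad\alpha_\gamma^0:=i\cV_\gamma\sum_{m\in\gamma}\chi_1f_m.
\]
By \eqref{step} and \eqref{red1}, $\|u\|_{\cH(L+1)}\leq C\eta^{-1/6}$. Then \eqref{ode} shows that $\|\dot a_j-if_j\|_{L^2}\leq C\eta^{-1/6}$.

On an arc without turning point, it follows that $\|a_j\|_{L^\infty}\leq C\eta^{-1/6}$. Such an arc contributes $\cO(\eta^{-1/6})$ to \eqref{pair}. If there is no turning point at all, each $\eta^{-1/6}$ above can be replaced by $1$, which proves the last claim of the theorem.

On the arc $m$, consider $a_m-\alpha_\gamma^0$ on the interval where $\chi_1=1$. It is $\cO(1)$ in $L^2$ by \eqref{match}, and its derivative is $\cO(\eta^{-1/6})$ in $L^2$. Hence it is $\cO(\eta^{-1/12})$ in $L^\infty$. Integrating by parts against \eqref{step}, written for $g_m$, we see that its pairing with $g_m$ is $\cO(\eta^{-1/4})$. Therefore
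\begin{equation}\label{last}
\langle u,g\rangle=i\sum_\gamma\sum_{m,m'\in\gamma}\langle\cV_\gamma\chi_1f_{m'},g_m\rangle+\cO(\eta^{-1/4}).
\end{equation}

\emph{The limit.} We insert \eqref{fm} in \eqref{last} and use the variable $r=\ell_m(\xi_t-\xi_m)$. On the arc, $X-X_*=-A_m(\xi-\xi_m)^2/\partial_Xp+\cO(|\xi-\xi_m|^3)$. Hence, locally uniformly in $r$,
\[
\vartheta=S_{t_m}/\eta+\xi_m(x-x_*)+r\zeta_m(x)+r^3/3+o(1).
\]
The bound \eqref{step} controls the tails of the single and double integrals uniformly, so we can pass to the limit.

When the kernel $\cV_\gamma$ is constant on the product of the two arcs, the double integral factorizes. The identity $\int e^{i(r\zeta+r^3/3)}\dd r=2\pi\Ai(\zeta)$ then gives the second sum in \eqref{green}.

There remains the kernel $\mathbf 1_{t'<t}$ on a single arc. If $A_m>0$, then $r$ decreases with $t$. Apart from the factor $|\ell_m/A_m|e^{i\xi_m(x-x')}\Phi_m\Phi_m^*$, we obtain
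\[
\frac i{2\pi}\iint_{r'>r}e^{i(r\zeta+r^3/3-r'\zeta'-r'^3/3)}\,\dd r'\dd r=\pi\Ai(\zeta^>)(\Bi+i\Ai)(\zeta^<).
\]
Indeed, both sides are the kernel of $(-\partial_\zeta^2+\zeta-i0)^{-1}$, the left one being computed by Fourier transform. If $A_m<0$, the domain is $r'<r$. Subtracting from the integral over the whole plane, which is $2i\pi\Ai(\zeta)\Ai(\zeta')$, changes the sign of $\Bi$. This gives the first sum in \eqref{green}.
\end{proof}

\begin{rem}
In a two dimensional acoustic guide of increasing width, $A_m=1$ and the second sum in \eqref{green} is absent. One recovers the local form of the Airy kernel of \cite{bnsv}. In general, the second sum is an echo, made of waves that leave the layer and come back to it. It has the same size $\eta^{-1/3}$ as the local term.
\end{rem}

\subsection{Example of tapers, dilations and compressions}

Suppose now that only the size of the section varies: $\Theta_h(y)=hy$ with $h>0$, and $\mathsf C_h,\varrho_h$ do not depend on $h$. This includes plates of varying thickness with one flat face or two symmetric faces, and rods of any section.

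By Rellich's theorem \cite[Chapter VII]{kato}, the eigenvalues for $h=1$ form analytic branches $\Lambda_n(K)$, $K\in\R$, with analytic eigenvectors. By scaling,
\[
\lambda_n(h,\xi)=h^{-2}\Lambda_n(h\xi).
\]
Call $\varpi>0$ \emph{critical} if $\varpi^2=\Lambda_n(K)$ and $\Lambda_n'(K)=0$ for some $n$ and $K$. The critical values are the cut-off and ZGV frequencies of the unit guide, and they form a discrete set.

\begin{coro}\label{cor1}
For such a guide, $\omega$ is regular if and only if $\omega h(X)$ is not critical at any point where $h'(X)=0$. If moreover $h$ is monotone, there is no closed ray. In that case, for all small $\eta$, problem \eqref{pb} has a unique outgoing solution, the norm of $R$ is of order $1/\eta$, and \eqref{uapp} approximates $R$ with relative error $\cO(\eps)$.
\end{coro}

\begin{proof}
Condition (R1) holds by Rellich's theorem. Two different branches agree only at isolated values of $K=h\xi$, and then $\Lambda_n(K)=\omega^2h^2$ fixes $h$. This is (R3). On $\Sigma$, we have
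\[
\partial_\xi p=\Lambda_n'(K)/h,\qquad\partial_Xp=h'\big(K\Lambda_n'(K)-2\Lambda_n(K)\big)/h^3.
\]
Both vanish if and only if $\Lambda_n'(K)=0$ and $h'=0$, which gives the criterion for (R2). The same formulas show that, along every ray,
\begin{equation}\label{Kdot}
\dot K=h'\xi\dot X+h\dot\xi=2\omega^2h'(X).
\end{equation}
If $h$ is monotone, a closed ray would have $h'=0$ at all its points. Then $\dot X$ would be a nonzero constant, which is impossible. So $\delta=1$, and Theorem \ref{th1} applies.
\end{proof}

If $h'>0$ in the interior of its support, only the two end sections have to be non critical. This is the condition imposed in \cite{bnsv} for acoustics.

By \eqref{Kdot}, a wave in a monotone taper moves along its branch $\Lambda_n$ in a fixed direction. It leaves the taper at the next value of $K$ that is propagative in one of the two ends. The outgoing mode therefore depends on the end values of $h$ and not on the rest of the profile. At a nondegenerate ZGV point, a forward mode turns into the backward mode of the same branch, and Theorem \ref{th1}(iii) shows that the conversion is total in the limit.

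Suppose that an even branch has two minima $\pm K_*$ separated by a cut-off, as does the first symmetric Lamb branch that has a cut-off in usual metals. If the plate is thick enough somewhere to reach that cut-off, the two ZGV points lie on the same ray. The echo in \eqref{green} is then present even for a monotone profile, and a purely local Airy model misses a term of leading order.

Finally, consider the acoustic guide $0<y'<h(\eta x)$, for which $\Lambda_n=K^2+n^2\pi^2$. The rays do not meet, so $\eps=\eta^{1/2}$. A compression has no closed ray. In a dilation, suppose that one mode $n$ is confined between two simple resonant points $x_1^\star<x_2^\star$, with local wavenumber $k_n$, and that no other mode is confined. Its ray is a simple closed curve. By Remark \ref{remmu},
\[
M_\gamma=-\exp\Big(2i\int_{x_1^\star}^{x_2^\star}k_n\,\dd x\Big),\qquad\delta=\min\Big(1,\ 2\Big|\cos\int_{x_1^\star}^{x_2^\star}k_n\,\dd x\Big|\Big).
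\]
The zeros of this cosine are the singular frequencies noticed in \cite{bnsv}. By Theorem \ref{th1}, trapped modes can exist only when $\delta=\cO(\eta^{1/2})$. In that range, either the problem is ill posed or the norm of $R$ is at least $c\eta^{-3/2}$.

\section{Conclusion}

We have proved that waves in a slowly varying acoustic or elastic guide follow the local dispersion curves, through cut-offs, ZGV points and crossings. The solution operator has norm of order $1/(\eta\delta)$ and is approximated by \eqref{uapp}. For transversal crossings, a localized source produces a local response of size $\eta^{-1/3}$ at a nondegenerate locally resonant point, and a bounded one elsewhere. This is the contrast on which imaging by local resonances relies.

Several questions remain. Our constants depend on the frequency, and we do not describe the transition through non regular frequencies, such as conical crossings or a resonance at an extremum of the profile. When $\delta=\cO(\eps)$, we do not decide between an exact trapped mode and a resonance with a small width. Plates whose thickness varies in two directions need a different argument, since our $H^1$ bound on the amplitudes uses the fact that $\Sigma$ is a union of curves.

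\appendix
\section{Proofs of Proposition \ref{propreg} and Lemma \ref{lemK}}

\begin{proof}[Proof of Proposition \ref{propreg}]
Near a point $(h_0,\xi_0)$ and an eigenvalue $\lambda_0$, the Riesz projection is analytic in $(h,\xi)$. Choosing an analytic $\rho$-orthonormal basis of its range reduces the eigenvalues close to $\lambda_0$ to those of an analytic Hermitian matrix. Countably many such reductions describe the whole spectrum.

Let $\Delta$ be the discriminant of the square free part of the characteristic polynomial of this matrix. It is a nonzero analytic function of two variables. A reduced plane analytic curve has isolated singularities. So, outside a discrete set, $\Delta$ is locally a unit times a power of a real coordinate.

Parusi\'nski and Rond prove that an analytic normal matrix whose discriminant $\Delta$ is a monomial times a unit is diagonalized by an analytic unitary matrix \cite[Theorems 2.5 and 4.2]{pr}. Grouping identical eigenvalues, we obtain (R1) outside a countable set of points $(h,\xi)$, hence for all but countably many $\omega$.

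The remaining points are covered by countably many local branches. By Sard's theorem, the critical values of the smooth functions $\lambda_j(h(X),\xi)$ form a null set. This gives (R2) for almost every $\omega$.

If (R2) holds and (R3) fails, two analytic level curves share an arc. So $\lambda_j$ equals $\omega^2$ on an arc of $\{\lambda_j=\lambda_k\}$. This set is a countable union of points and of connected analytic arcs, and each arc yields at most one such $\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemK}]
Let $g_0=(\pi\eta)^{-1/4}e^{-X^2/2\eta}$, and let $T_t=\exp\big(\frac i\eta(\xi_tX-X_t\,\eta D)\big)$ be the phase space translation by $z_t$. Then
\begin{equation}\label{coh}
\cK_\gamma\alpha=(4\pi\eta)^{-1/4}\int(\dot X_t+i\dot\xi_t)^{1/2}e^{i(S_t-X_t\xi_t/2)/\eta}\,T_tg_0\,\alpha(t)\,\dd t.
\end{equation}
Call a family $\psi_t$ admissible if the functions $\eta^{1/4}\psi_t(\eta^{1/2}\,\cdot)$ stay in a bounded subset of the Schwartz space. For such a family,
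\[
|\langle T_t\psi_t,T_{t'}\psi_{t'}\rangle|\leq C\big(1+\eta^{-1/2}|z_t-z_{t'}|\big)^{-2}.
\]
On a short arc, $|z_t-z_{t'}|\geq c|t-t'|$. By Schur's test, \eqref{coh} is therefore bounded on $L^2$ when $g_0$ is replaced by any admissible family. This proves (a). By Taylor's formula, $T_t^{-1}\Op(b)T_tg_0-b(z_t)g_0$ is $\eta^{1/2}$ times an admissible family. This proves (b).

For (c), note that $\cM$ fixes $g_0$ and rotates the translations. The derivative of $S_t-X_t\xi_t/2$ is $(\xi\dot X-X\dot\xi)/2$, which is invariant under rotations. The factor $\dot X+i\dot\xi$ changes by a constant phase. So \eqref{coh} has the same form in every chart, up to a constant phase, and we may assume that $s=X$.

Outside the projection of the arc, $\cK_\gamma\alpha$ is exponentially small. Over the arc, take first $\theta=S$. The operator $W^*\cK_\gamma$ has the kernel
\[
k(t',t)=(2\pi\eta)^{-1/2}|\dot X_{t'}|^{1/2}(\dot X_t+i\dot\xi_t)^{1/2}e^{\mathcal E/\eta},
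\]
\[
\mathcal E=-\tfrac12\dot X_t(\dot X_t+i\dot\xi_t)(t-t')^2+\cO(|t-t'|^3),\qquad\operatorname{Re}\mathcal E\leq-c(t-t')^2.
\]
Hence $|k|\leq C\eta^{-1/2}e^{-c(t-t')^2/\eta}$. The Gaussian integral gives $\int k\,\dd t=c_0+\cO(\eta^{1/2})$ for $t'\in\supp\alpha$, where $c_0$ is a fourth root of unity that is constant on the arc. We absorb $c_0$ in $\theta$. Then
\[
W^*\cK_\gamma\alpha(t')-\alpha(t')=\int k(t',t)\big(\alpha(t)-\alpha(t')\big)\dd t+\cO(\eta^{1/2}|\alpha(t')|),
\]
and the right side is $\cO(\eta^{1/2}\|\alpha\|_{H^1})$ in $L^2$.

In the chart $s=\xi$, the same Gaussian integral shows that the Fourier transform of $\cK_\gamma\alpha$ has the phase $(S_t-X_t\xi_t)/\eta$ and the amplitude
\[
(\dot X+i\dot\xi)^{1/2}\big(\dot\xi(\dot\xi-i\dot X)\big)^{-1/2}\alpha,
\]
with the principal value of the second root. At a turning point, this amplitude is $(i\dot\xi)^{1/2}\alpha/|\dot\xi|$. This gives \eqref{Wxi}.
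\end{proof}

\end{document}
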